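\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{A short proof of asymptotic stability of small ground states in 3D
nonlinear Schr\"odinger equation, subcritical cases included}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kirr and M\i zrak showed that small solutions of a three dimensional
nonlinear Schr\"odinger equation with a trapping potential split into a
converging ground state and radiation with explicit $L^p$ decay rates, for
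nonlinearities which may be $L^2$ subcritical. We give a short proof of their
theorem, with the same range of nonlinearities and the same rates, and without
their smoothness hypotheses on the external and effective potentials. Their
dispersive theory for the time dependent linearization is replaced by one
elementary convolution inequality for the time independent linear flow.
\end{abstract}

\section{Introduction}

We are concerned with the large time behavior of small solutions to
\begin{equation}\label{nls}
i\partial_tu=(-\Delta+V(x))u+g(u),\qquad u(0)=u_0,\qquad t\in\R,\ x\in\R^3.
\end{equation}
Here $g:\R\to\R$ is odd and $C^2$, with
\begin{equation}\label{gest}
g'(0)=0,\qquad |g''(s)|\le C(|s|^{\alpha_1}+|s|^{\alpha_2}),\qquad
0<\alpha_1\le\alpha_2<3,
\end{equation}
and it acts on complex numbers by $g(e^{i\theta}s)=e^{i\theta}g(s)$. The
condition $g'(0)=0$ is only a normalization, since a term $cu$ is removed by
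passing to $e^{ict}u$.

When $-\Delta+V$ has one negative eigenvalue, a family of localized, time
periodic solutions bifurcates from zero \cite{RW}. These are the ground states,
and they form the center manifold. Their asymptotic stability was established
for localized data by Soffer and Weinstein \cite{SW1,SW2} and by Pillet and
Wayne \cite{PW}. Gustafson, Nakanishi and Tsai \cite{GNT} treated all small data
in $H^1$ when $\alpha_1\ge1/3$; in that class there are no decay rates. The full
range \eqref{gest}, with rates, is due to Kirr and M\i zrak \cite{KM}; see
\cite{KZ,KM2} for other dimensions. We know of no other proof of their result.
It is restated below as Theorem \ref{mt}.

The proof in \cite{KM} studies the propagator of the linearization along the
moving ground state. Weighted estimates for it are upgraded to $L^2\to L^2$,
$L^{6/5}\to L^2$ and $L^1\to L^\infty$ estimates. The last of these requires
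cancelling the singularity $|t|^{-3/2}$ in iterated Duhamel integrals. This is
done with an extension of an inequality from \cite{JSS}, which in turn requires
$V$ and the effective potentials to have integrable Fourier transforms. The
nonlinear problem is then solved by a contraction in three norms.

The contribution of the present paper is that these steps can be bypassed. Let
$q=3+\alpha_2$. We show directly that, for $2<p\le q$, the $L^{p'}\to L^p$ decay
of a solution $\xi$ of the time independent linear problem survives the addition
of \emph{any} forcing term $F$ with
\begin{equation}\label{small}
\|F(t)\|_{L^1\cap L^{q'}}\le\eps_1\|\xi(t)\|_{L^q+L^\infty},\qquad
\eps_1\ \text{small},
\end{equation}
see Theorem \ref{th:lin}. No linearity, symmetry or smoothness of $F$ is
involved. Hence \eqref{small} covers at once the interaction with the ground
state, the modulation terms, and the whole nonlinearity on the set where the
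radiation exceeds one. Only the power $2+\alpha_1$ is left, and Strauss's
continuity argument \cite{Str} in a single norm disposes of it.

Theorem \ref{th:lin} rests on a bilinear inequality, Lemma \ref{le:bil}, proved
by cutting a function at one height and summing a geometric series. The closest
estimate we know is that of Fan, Killip, Visan and Zhao
\cite[Section 2]{FKVZ}, who interpolate between the endpoint Strichartz and
dispersive estimates for the free flow. Combining dyadic time intervals with
level sets is familiar from Keel and Tao \cite{KT}, and the use of sums and
intersections of Lebesgue spaces to avoid the singularity at $t=0$ comes from
Rodnianski, Schlag and Soffer \cite{RSS}. For small time dependent potentials,
Strichartz estimates hold with no regularity in time \cite{Bec}, while the
$L^1\to L^\infty$ estimate of \cite{RS} imposes a condition on the Fourier
transform in time. Our decomposition of the solution and modulation equation are
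those of \cite{GNT,KM}, and the plan of settling the localized terms before
turning to the pure power is that of \cite{KZ,KM}.

Apart from textbook analysis and spectral theory, we use two results without
proof: local well-posedness in $H^1$ \cite{Caz}, and the dispersive estimate of
Goldberg and Schlag \cite{GS} for $-\Delta+V$. Both are used in \cite{KM} as
well.

\bigskip
\noindent{\bf Notations:} $H=-\Delta+V$; \ $\la f_1,f_2\ra=\int\bar f_1f_2\,dx$,
also used for the pairing of $H^1$ with $H^{-1}$;

$\|\cdot\|_p$ is the norm of $L^p(\R^3)$, $\ 1/p+1/p'=1$, and
$L^2_\sigma=(1+|x|^2)^{-\sigma/2}L^2$;

$d_p=3(\frac12-\frac1p)$, $\ p_1=3+\alpha_1$, $\ q=p_2=3+\alpha_2$, so that
$\frac12<d_{p_1}\le d_q<1$;

$Y=L^1\cap L^{q'}$ with $\|f\|_Y=\max\{\|f\|_1,\|f\|_{q'}\}$, and
$X=L^q+L^\infty$ is its dual:
\begin{equation}\label{X}
\|f\|_X=\inf_{f=f_1+f_2}(\|f_1\|_q+\|f_2\|_\infty)
=\sup\{|\la\varphi,f\ra|:\varphi\in C_c^\infty,\ \|\varphi\|_Y\le1\};
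\end{equation}

$C$ denotes constants that depend only on $V$, $g$ and the exponents.

\section{Preliminaries. The center manifold.}\label{se:prelim}

The results of this section are known, see \cite{PW,GNT,KM}. We include proofs
to keep the paper self-contained. Our hypothesis on the potential is the
following.

\bigskip
\noindent{\bf (H)} The potential $V$ is real valued and:
\begin{itemize}
\item[(i)] $|V(x)|\le C(1+|x|)^{-\rho}$ for some $\rho>3$;
\item[(ii)] zero is neither an eigenvalue nor a resonance of $H$, in the sense
of \cite{GS};
\item[(iii)] $H$ has exactly one negative eigenvalue $E_0$.
\end{itemize}
Being the lowest eigenvalue, $E_0$ is simple and has a positive normalized
eigenfunction $\psi_0$. The rest of the spectrum is absolutely continuous, with
projection $P_c=I-\la\psi_0,\cdot\ra\psi_0$.

Viewed as a map of $\C=\R^2$, the nonlinearity $g(z)=g(|z|)z/|z|$ is the
gradient of $G(z)=\int_0^{|z|}g(s)\,ds$. By \eqref{gest} it is $C^2$ and
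\begin{equation}\label{Dg}
|D^jg(z)|\le C(|z|^{2+\alpha_1-j}+|z|^{2+\alpha_2-j}),\qquad j=0,1,2.
\end{equation}
A function $e^{-iEt}\psi(x)$ solves the equation in \eqref{nls} exactly when
\begin{equation}\label{ev}
(H-E)\psi+g(\psi)=0.
\end{equation}
Fix $0<\kappa<\sqrt{-E_0}$. Let $\cW=e^{-\kappa|x|}L^2$, and let
$\cD=\{f\in\cW:\Delta f\in\cW\}$ with the graph norm. The space $\cD$ embeds in
$H^2\cap L^2_\sigma$ for every $\sigma$, and in $L^1\cap L^\infty$.

\begin{proposition}\label{pr:cm}
We have $\psi_0\in\cD$. There are $\delta>0$, a $C^2$ map
$h:\{a\in\C:|a|<\delta\}\to\cD$ and an even $C^1$ function
$E:(-\delta,\delta)\to\R$ with $E(0)=E_0$, such that
\[
\psi(a)=a\psi_0+h(a),\qquad E=E(|a|)
\]
solve \eqref{ev}. Moreover $\la\psi_0,h(a)\ra=0$,
$\ h(e^{i\theta}a)=e^{i\theta}h(a)$, $\ h(\bar a)=\overline{h(a)}$, and
\begin{equation}\label{hest}
\|D^jh(a)\|_{\cD}\le C|a|^{2+\alpha_1-j},\qquad j=0,1,2.
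\end{equation}
\end{proposition}

\noindent{\bf Proof:} The operator $-\Delta-E_0:\cD\to\cW$ is invertible,
because convolution with $e^{-\sqrt{-E_0}|x|}/(4\pi|x|)$ is bounded on $\cW$ by
Young's inequality. Multiplication by $V$ is compact from $\cD$ to $\cW$, by
Rellich's theorem and the decay of $V$. So $H-E_0:\cD\to\cW$ is Fredholm of
index zero. Its kernel lies in $\C\psi_0$ and its range lies in
$\cW\cap\psi_0^\perp$. The index forces both inclusions to be equalities.

We seek $\psi=b(\psi_0+w)$ with $b\in\R$ and with $w\in\cD$ real valued and
orthogonal to $\psi_0$. After division by $b$, equation \eqref{ev} reads
\begin{equation}\label{ev2}
(H-E)(\psi_0+w)+K(b,\psi_0+w)=0,\qquad
K(b,v)=\frac{g(bv)}b=\int_0^1g'(\tau bv)v\,d\tau.
\end{equation}
Since $\cD\subset\cW\cap L^\infty$, the map $v\mapsto g(v)$ is $C^2$ from $\cD$
to $\cW$. Hence $K$ is $C^1$, and it is $C^2$ where $b\ne0$. By \eqref{Dg}, its
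derivatives of order $j\le2$ are $O(|b|^{1+\alpha_1-j})$ for bounded $v$ and
small $b\neq0$.

At $(b,w,E)=(0,0,E_0)$ equation \eqref{ev2} holds, and its derivative in $(w,E)$
is the isomorphism $(\dot w,\dot E)\mapsto(H-E_0)\dot w-\dot E\psi_0$. The
implicit function theorem gives a locally unique solution $(w(b),E(b))$. It is
even and $C^1$, and it is $C^2$ for $b\ne0$. Differentiating \eqref{ev2} once
and twice we find
\[
(w',E')=O(|b|^{\alpha_1}),\qquad (w'',E'')=O(|b|^{\alpha_1-1}),
\]
and so $w=O(|b|^{1+\alpha_1})$. Put $h(a)=a\,w(|a|)$. Then \eqref{hest} holds
for $a\ne0$. Its right hand sides tend to zero with $a$, so $h$ is $C^2$ at the
origin too. The other claims follow from gauge symmetry. $\Box$

\medskip
The same argument with $\kappa=0$ gives local uniqueness in $H^2$, so this is the
center manifold of \cite{KM}. Write $a=a_1+ia_2$ and
$\partial_j=\partial/\partial a_j$, and define
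\[
\cH_a=\{\eta\in H^{-1}:\ \Im\la\partial_j\psi(a),\eta\ra=0,\ j=1,2\}.
\]
Differentiating $\psi(e^{i\theta}a)=e^{i\theta}\psi(a)$ in $a$ and in $\theta$
gives $\cH_{e^{i\theta}a}=e^{i\theta}\cH_a$ and $D\psi(a)[ia]=i\psi(a)$. The
second identity shows that $\Re\la\psi(a),\eta\ra=0$ for $\eta\in\cH_a$.

Because $g$ is a gradient, the real linear operator $L_a=H-E(|a|)+Dg(\psi(a))$
is symmetric for $\Re\la\cdot,\cdot\ra$. Differentiating \eqref{ev} gives
$L_a\partial_j\psi=(\partial_jE)\psi$. Therefore
\begin{equation}\label{cancel}
\Re\la\partial_j\psi(a),L_a\eta\ra=(\partial_jE)\,\Re\la\psi(a),\eta\ra=0,
\qquad\eta\in\cH_a\cap H^1.
\end{equation}

\begin{lemma}\label{le:dec}
There are $\delta_1,\delta_2>0$ such that each $\phi$ with
$\|\phi\|_{H^{-1}}<\delta_1$ can be written in exactly one way as
\[
\phi=\psi(a)+\eta,\qquad|a|<\delta_2,\quad\eta\in\cH_a.
\]
The map $\phi\mapsto a$ is $C^1$ and $|a|\le C\|\phi\|_{H^{-1}}$. In addition,
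for each of the norms of $X$, $L^{p_1}$ and $L^{p_2}$,
\begin{equation}\label{comp}
\|\eta\|\le2\|P_c\eta\|\qquad\text{if }|a|<\delta_2,\ \eta\in\cH_a\cap H^1.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} The two functions
$\Im\la\partial_j\psi(a),\psi(a)-\phi\ra$ are $C^1$ in $(a,\phi)$ and vanish at
$(0,0)$. Their Jacobian in $a$ at that point is
\begin{equation}\label{J}
J=\big(\Im\la\partial_j\psi(0),\partial_l\psi(0)\ra\big)_{j,l}
=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
so the implicit function theorem gives all the claims except \eqref{comp}.

For $\eta\in\cH_a$, the two orthogonality conditions and \eqref{hest} give
\[
|\la\psi_0,\eta\ra|\le|\la\partial_1h,\eta\ra|+|\la\partial_2h,\eta\ra|
\le C|a|\,\|\eta\|.
\]
Thus $\|\eta\|\le\|P_c\eta\|+C|a|\,\|\eta\|$, and \eqref{comp} follows when
$\delta_2$ is small. $\Box$

\section{Main Result}\label{se:main}

\begin{theorem}\label{mt}
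Assume \eqref{gest} and (H). There is $\eps_0>0$ such that, whenever
\[
\eps:=\max\{\|u_0\|_{H^1},\|u_0\|_{p_2'}\}\le\eps_0,
\]
problem \eqref{nls} is globally well-posed in $H^1$ and its solution has the
form
\[
u(t)=a(t)\psi_0+h(a(t))+\eta(t),\qquad a\in C^1(\R,\C),\quad
\eta(t)\in\cH_{a(t)}.
\]
There are ground states $\psi(a_\pm)$, with $E_\pm=E(|a_\pm|)$, and a function
$\theta\in C^1(\R,\R)$ tending to zero at $\pm\infty$, such that for every
$\sigma$
\begin{equation}\label{conv}
\lim_{t\to\pm\infty}
\big\|\psi(a(t))-e^{-it(E_\pm-\theta(t))}\psi(a_\pm)\big\|_{H^2\cap L^2_\sigma}=0.
\end{equation}
For all $t\in\R$ the radiation obeys
\begin{equation}\label{dec1}
\|\eta(t)\|_2\le C\eps,\qquad\|\eta(t)\|_{p_1}\le C\eps(1+|t|)^{-d_{p_1}},
\end{equation}
and, with $\alpha_*=\frac{2\alpha_2}{3(3+\alpha_2)}$,
\begin{equation}\label{dec2}
\|\eta(t)\|_{p_2}\le C\eps
\begin{cases}
(1+|t|)^{-d_{p_2}}&\text{if }\alpha_1>\alpha_*,\\
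(1+|t|)^{-d_{p_2}}\log(2+|t|)&\text{if }\alpha_1=\alpha_*,\\
(1+|t|)^{-(1+3\alpha_1)/2}&\text{if }\alpha_1<\alpha_*.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Since $\alpha_*<1/3$, the first line of \eqref{dec2} includes every
$\alpha_1\ge1/3$. The three lines are therefore cases (i)--(iii) of
\cite[Theorem 3.1]{KM}. That theorem assumes in addition conditions on
$\nabla V$, that $\widehat V\in L^1$, and either that $g'(\psi)$ and
$g(\psi)/\psi$ have integrable Fourier transforms or a bound on $g'''$. None of
these is needed here.
\end{remark}

\noindent{\bf Proof of Theorem \ref{mt}.} We use the standard local theory
\cite[Section 4.3]{Caz}, which applies because $V$ is real and bounded and
$\alpha_2<3$. For $u_0\in H^1$ there is a unique maximal solution
$u\in C(I,H^1)\cap C^1(I,H^{-1})$. It depends continuously on $u_0$, conserves
$\|u\|_2$ and $\int(|\nabla u|^2+V|u|^2+2G(u))\,dx$, and is global if its $H^1$
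norm stays bounded. The conservation laws and Sobolev's inequality give
\[
\|u(t)\|_{H^1}^2\le C\eps^2+C\|u(t)\|_{H^1}^{p_1}+C\|u(t)\|_{H^1}^{p_2}.
\]
By continuity, $\|u(t)\|_{H^1}\le C\eps$ and $I=\R$ if $\eps_0$ is small.

Lemma \ref{le:dec} now yields $u=\psi(a)+\eta$ with $a\in C^1$ and
$\eta\in C(\R,H^1)\cap C^1(\R,H^{-1})$, and
\begin{equation}\label{apriori}
|a(t)|+\|\psi(a(t))\|_1+\|\psi(a(t))\|_\infty+\|\eta(t)\|_{H^1}+\|\eta(t)\|_X
\le C\eps\le1.
\end{equation}
This contains the $L^2$ bound in \eqref{dec1}. The function $\bar u(-t)$ is also
a solution, with components $\bar a(-t)$ and $\bar\eta(-t)$. So it is enough to
consider $t\ge0$.

All localized terms will be estimated by the inequality
\begin{equation}\label{holder}
\int|v|\,|f|^m\,dx\le\max\{\|v\|_1,\|v\|_\infty\}\,\|f\|_X^m,\qquad1\le m\le q.
\end{equation}
To prove it, write $f=f_1+f_2$ as in \eqref{X}, use the triangle inequality in
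$L^m(|v|\,dx)$, and apply H\"older's inequality to each part.

\medskip
\noindent{\bf The modulation equation.} Let $\Theta(t)=\int_0^tE(|a(s)|)\,ds$,
$\ \tilde a=e^{i\Theta}a$ and $\tilde\eta=e^{i\Theta}\eta\in\cH_{\tilde a}$. From
\eqref{nls} and \eqref{ev},
\begin{equation}\label{teta}
i\partial_t\tilde\eta=L_{\tilde a}\tilde\eta+R-iD\psi(\tilde a)[\tilde a'],
\end{equation}
where $R=g(\psi(\tilde a)+\tilde\eta)-g(\psi(\tilde a))
-Dg(\psi(\tilde a))\tilde\eta$. Taylor's formula and \eqref{Dg} give
$|R|\le C(|\eta|^2+|\eta|^{q-1})$. Differentiate the relations
$\Im\la\partial_j\psi(\tilde a),\tilde\eta\ra=0$ in time. By \eqref{cancel} the
term containing $L_{\tilde a}$ drops out, leaving
\[
\sum_{l=1}^2\big(\Im\la\partial_j\psi,\partial_l\psi\ra
-\Im\la\partial_j\partial_l\psi,\tilde\eta\ra\big)\,\tilde a_l'
=-\Re\la\partial_j\psi,R\ra,\qquad j=1,2.
\]
The matrix on the left is $J+O(\eps)$, see \eqref{J}. We invert it and use
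\eqref{holder} with $v=\partial_j\psi$. Since $q-1>2$, we obtain
\begin{equation}\label{mod}
|\tilde a'(t)|\le C\|\eta(t)\|_X^2.
\end{equation}

\medskip
\noindent{\bf The equation for the radiation.} Write $\psi=\psi(a(t))$ and
$\Gamma=g(\psi+\eta)-g(\psi)$. Removing the phase from \eqref{teta} gives
\begin{equation}\label{eta}
i\partial_t\eta=H\eta+F+N,
\end{equation}
where we choose
\[
N=\mathbf 1_{\{|\psi|<|\eta|\le1\}}\Gamma,\qquad
F=\Gamma-N-ie^{-i\Theta}D\psi(\tilde a)[\tilde a'].
\]
By \eqref{Dg}, $|\Gamma|\le C|\psi||\eta|$ where $|\eta|\le|\psi|$, and
$|\Gamma|\le C(|\eta|^{p_1-1}+|\eta|^{q-1})$ elsewhere. With $B=\{|\eta|>1\}$ we
thus have
\[
|N|\le C|\eta|^{p_1-1},\qquad
|F|\le C\big(|\psi||\eta|+\mathbf 1_B|\eta|^{q-1}+|D\psi(\tilde a)||\tilde a'|\big).
\]
The set $B$ has measure at most $\|\eta\|_2^2\le1$. We bound the first term in
$F$ by \eqref{holder} with $v=|\psi|^m$ and $m=1,q'$, the second by
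\eqref{holder} with $v=\mathbf 1_B$ and $m=q-1,q$, and the third by \eqref{mod}.
Together with \eqref{apriori} and \eqref{comp} this gives
\[
\|F\|_Y\le C\big(\eps\|\eta\|_X+\|\eta\|_X^{q-1}+\|\eta\|_X^2\big)
\le C\eps\|P_c\eta\|_X.
\]

Let $p\in\{p_1,p_2\}$. Then $2<(p_1-1)p'\le p_1$, so $N$ is bounded in $L^{p'}$
by \eqref{apriori}. Also $\|P_c\eta(0)\|_{p'}\le C\eps$, because $q'\le p'\le2$.
For small $\eps_0$, Theorem \ref{th:lin} of the next section therefore applies
to $\xi=P_c\eta$. Using \eqref{comp} once more, we get
\begin{equation}\label{key}
\|\eta(t)\|_p\le C\eps\,t^{-d_p}
+C\int_0^t(t-s)^{-d_p}\|\eta(s)\|_{(p_1-1)p'}^{p_1-1}\,ds.
\end{equation}
We need this only for $t\ge1$, since \eqref{apriori} covers $t\le1$. Splitting
the integral at $t/2$ shows that, for $0<d<1$ and $\beta\ge0$,
\begin{equation}\label{calc}
\int_0^t(t-s)^{-d}(1+s)^{-\beta}ds\le Ct^{-d}\int_0^t(1+s)^{-\beta}ds.
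\end{equation}

\medskip
\noindent{\bf $L^{p_1}$ estimate.} The function
$y(T)=\sup_{0\le t\le T}(1+t)^{d_{p_1}}\|\eta(t)\|_{p_1}$ is continuous, and
$y(0)\le C\eps$. We have $(p_1-1)p_1'=p_1$ and $(p_1-1)d_{p_1}>1$. So
\eqref{key} and \eqref{calc} give
\[
y(T)\le C\eps+Cy(T)^{p_1-1}.
\]
For small $\eps_0$ it follows that $y(T)\le C\eps$ for all $T$. This completes
\eqref{dec1}.

\medskip
\noindent{\bf $L^{p_2}$ estimate.} The exponent $r=(p_1-1)q'$ lies between $2$
and $p_1$. H\"older's inequality and \eqref{dec1} give
$\|\eta(s)\|_r\le C\eps(1+s)^{-d_r}$. Hence, by \eqref{key} and \eqref{calc},
\[
\|\eta(t)\|_q\le C\eps\,t^{-d_q}\Big(1+\int_0^t(1+s)^{-\beta}ds\Big),\qquad
\beta=(p_1-1)d_r=\frac{3\alpha_1}2+\frac3q.
\]
Since $\beta-1=\frac32(\alpha_1-\alpha_*)$ and $d_q+\beta-1=(1+3\alpha_1)/2$,
this is \eqref{dec2}.

\medskip
\noindent{\bf Convergence on the center manifold.} All the decay exponents in
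\eqref{dec2} exceed $1/2$, and $\|\eta\|_X\le\|\eta\|_q$. By \eqref{mod},
$\tilde a'$ is integrable on $\R$. So $\tilde a(t)$ has limits $a_\pm$ as
$t\to\pm\infty$, with $|a_\pm|\le C\eps$. It follows that $E(|a(t)|)\to E_\pm$,
and then $\Theta(t)/t\to E_\pm$. Set $\theta(t)=E_\pm-\Theta(t)/t$ for
$\pm t\ge1$, and extend it to a $C^1$ function on $\R$. Then $\theta(t)\to0$,
and
\[
\psi(a(t))=e^{-it(E_\pm-\theta(t))}\psi(\tilde a(t)),\qquad\pm t\ge1.
\]
Now \eqref{conv} follows from the continuity of $a\mapsto\psi(a)\in\cD$. $\Box$

\section{Linear Estimates}\label{se:lin}

Nothing in this section depends on the nonlinear problem. Let
$U(t)=e^{-iHt}P_c$. Goldberg and Schlag \cite[Theorem 2]{GS} proved that (H)(i)
and (H)(ii) imply $\|U(t)\|_{L^1\to L^\infty}\le C|t|^{-3/2}$. Interpolation
with the $L^2$ bound gives
\begin{equation}\label{disp}
\|U(t)f\|_r\le C|t|^{-d_r}\|f\|_{r'},\qquad2\le r\le\infty.
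\end{equation}
The cases $r=q$ and $r=\infty$ combine into
\begin{equation}\label{k}
\|U(t)f\|_X\le Ck(t)\|f\|_Y,\qquad k(t)=\min\{|t|^{-d_q},|t|^{-3/2}\}.
\end{equation}
Because $d_q<1<3/2$, we have $k\in L^1(\R)$ and $k(t)\le1/|t|$.

The group $e^{-iHt}$ is strongly continuous on $H^{-1}$, and $H^{-1}$ contains
$L^{p'}$ for $2\le p\le q$. For $f\in H^{-1}$ and $t>0$ put
\[
A_f(t)=\|U(t)f\|_X\in[0,\infty].
\]
By \eqref{X} this is lower semicontinuous in $(f,t)$, so the integrals below are
well defined. Convolutions are taken on the half line:
$(A*B)(t)=\int_0^tA(t-s)B(s)\,ds$.

We first record a smoothing estimate of Kato's type \cite{Kato}:
\begin{equation}\label{kato}
\|A_f\|_{L^2(0,\infty)}\le C\|f\|_2.
\end{equation}
It follows from the usual $TT^*$ argument. If $\Phi$ is a simple function of
time with bounded support and values in $C_c^\infty$, then \eqref{k} and Young's
inequality give
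\[
\Big\|\int U(-s)\Phi(s)\,ds\Big\|_2^2
\le C\iint k(s-s')\|\Phi(s)\|_Y\|\Phi(s')\|_Y\,ds\,ds'
\le C\int\|\Phi(s)\|_Y^2\,ds,
\]
and \eqref{kato} is the dual statement.

Even when $A_f(t)\le Ct^{-d_p}$ is available, convolving two such bounds loses a
factor $t^{1-d_p}$. The next lemma shows that this loss does not really occur.

\begin{lemma}\label{le:bil}
Let $2<p\le q$. For all $f,\varphi\in L^{p'}$ and $t>0$,
\[
(A_\varphi*A_f)(t)\le Ct^{-d_p}\|\varphi\|_{p'}\|f\|_{p'}.
\]
\end{lemma}

\noindent{\bf Proof:} Write $d=d_p$, assume $\|f\|_{p'}=\|\varphi\|_{p'}=1$, and
let $r\in\{q,\infty\}$. Given $\mu>0$, split $f=f_1+f_2$, where $f_1$ is the
restriction of $f$ to $\{|f|\le\mu^{3/p'}\}$. Since $r'\le p'<2$,
\[
\|f_1\|_2\le\mu^{d},\qquad\|f_2\|_{r'}\le\mu^{d-d_r}.
\]
Let $I\subset[T,\infty)$ be an interval of length $S$, where $T>0$. Apply
\eqref{kato} to $f_1$ and \eqref{disp} to $f_2$, recalling that
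$\|\cdot\|_X\le\|\cdot\|_r$. With the choice $\mu=S^{1/(2d_r)}/T$ we get
\begin{equation}\label{interval}
\|A_f\|_{L^2(I)}\le C\big(\mu^d+S^{1/2}T^{-d_r}\mu^{d-d_r}\big)
=2C\,S^{d/(2d_r)}\,T^{-d}.
\end{equation}
The same bound holds for $\varphi$.

Let $0<S\le t/4$. Use \eqref{interval} for $f$ with $T=S$, and for $\varphi$
with $T=t/2$. The Cauchy--Schwarz inequality gives
\[
\int_S^{2S}A_\varphi(t-s)A_f(s)\,ds\le Ct^{-d}S^{\,d(1/d_r-1)}.
\]
The exponent of $S$ is positive for $r=q$ and negative for $r=\infty$. Take
$r=q$ when $S\le1$ and $r=\infty$ when $S>1$, and sum over $S=2^{-j}t$, $j\ge2$.
Both geometric sums are bounded independently of $t$, so the integral over
$(0,t/2)$ is at most $Ct^{-d}$. Exchanging $f$ and $\varphi$ gives the same
bound on $(t/2,t)$. $\Box$

\begin{theorem}\label{th:lin}
Let $2<p\le q$. There are $\eps_1,C>0$ with the following property. Suppose that
$\xi=P_c\xi\in C([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$ solves
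\[
i\partial_t\xi=H\xi+P_c(F+N),\qquad\xi(0)\in L^{p'},
\]
where $N\in L^\infty([0,\infty),L^{p'})$, and where $F$ is measurable and
satisfies
\[
\|F(t)\|_Y\le\eps_1\|\xi(t)\|_X,\qquad t\ge0.
\]
Then $\|\xi(t)\|_p\le CM(t)$ for all $t>0$, where
\[
M(t)=t^{-d_p}\|\xi(0)\|_{p'}+\int_0^t(t-s)^{-d_p}\|N(s)\|_{p'}\,ds.
\]
\end{theorem}

\noindent{\bf Proof:} Duhamel's formula holds in $H^{-1}$:
\begin{equation}\label{duh}
\xi(t)=U(t)\xi(0)-i\int_0^tU(t-s)N(s)\,ds-i\int_0^tU(t-s)F(s)\,ds.
\end{equation}
Fix $\varphi\in C_c^\infty$ with $\|\varphi\|_{p'}=1$, and set
\[
z(t)=\|\xi(t)\|_X,\qquad Z=A_\varphi*z.
\]
The function $Z$ is bounded on bounded intervals, by \eqref{kato} and the
continuity of $z$. Since $H$ commutes with complex conjugation,
\[
|\la\bar\varphi,U(\tau)F(s)\ra|=|\la\overline{U(\tau)\varphi},F(s)\ra|
\le\eps_1A_\varphi(\tau)z(s).
\]
Pair \eqref{duh} with $\bar\varphi$ and use \eqref{disp} on the first two terms.
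This gives
\begin{equation}\label{pair}
|\la\bar\varphi,\xi(t)\ra|\le CM(t)+\eps_1Z(t).
\end{equation}
It remains to prove that $Z\le CM$, with $C$ independent of $\varphi$.

Taking the $X$ norm in \eqref{duh} and using \eqref{k}, we have
\[
z(t)\le A_{\xi(0)}(t)+\int_0^tA_{N(s)}(t-s)\,ds+C\eps_1(k*z)(t).
\]
Convolve this with $A_\varphi$. By Tonelli's theorem the first two terms become
\[
(A_\varphi*A_{\xi(0)})(t)+\int_0^t(A_\varphi*A_{N(s)})(t-s)\,ds,
\]
which is at most $CM(t)$ by Lemma \ref{le:bil}. In the last term,
$A_\varphi*k*z=k*Z$. Thus
\begin{equation}\label{volt}
Z\le C_1M+C_1\eps_1\,k*Z.
\end{equation}

Next, $\int_0^tk(t-s)s^{-d_p}ds\le C_2t^{-d_p}$. Indeed, for $s<t/2$ we use
$k(t-s)\le2/t$ and $d_p<1$, and for $s>t/2$ we use $k\in L^1$. Consequently
$k*M\le C_2M$. Choose $\eps_1$ so that
$C_1\eps_1\max\{C_2,\|k\|_{L^1}\}\le1/2$. Iterating \eqref{volt} $n$ times gives
\[
Z(t)\le2C_1M(t)+2^{-n}\sup_{[0,t]}Z.
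\]
Letting $n\to\infty$ we obtain $Z\le2C_1M$. Insert this in \eqref{pair} and take
the supremum over $\varphi$. This proves the theorem, and with it the proof of
Theorem \ref{mt} is complete. $\Box$

\end{document}
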